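\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\PP}{\mathbb{P}}

\title[A short proof of the dimension formula]{A short proof of the dimension formula for harmonic measures of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dussaule and Yang proved that, for an admissible random walk with finite first moment on a non-elementary relatively hyperbolic group, the harmonic measures on the Floyd and Bowditch boundaries are exact dimensional, with dimension proportional to entropy over drift. We give a short proof of this theorem. The geometry enters only through two elementary inequalities satisfied by the Floyd metric and the shortcut metric, and one covering lemma serves for both the upper and the lower bound. The argument applies without change to every non-trivial Floyd boundary with exponential rescaling, and to the end boundary of an infinitely-ended group.
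\end{abstract}

\maketitle

\section{Introduction}

When a random walk on a group converges to a boundary, one expects the dimension of the hitting measure to be the entropy divided by the drift, up to the normalization of the metric. For free groups this is due to Kaimanovich \cite{Kai98} and Ledrappier \cite{Led}. For groups acting on hyperbolic spaces, Le Prince proved the upper bound \cite{LP07} and a box dimension version of the formula \cite{LP08}, and Tanaka \cite{Tan} proved exact dimensionality. Dussaule and Yang \cite{DY} then treated relatively hyperbolic groups with the drift measured in the word metric, where the difficulty is that the Cayley graph need not be hyperbolic. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Hausdorff dimension of harmonic measures}
Let $G$ be a group with a finite symmetric generating set $S$. We write $\Gamma$ for the Cayley graph, $d$ for the word metric, and $|g|=d(1,g)$. A probability measure $\mu$ on $G$ is \textit{admissible} if every element of $G$ is a product of elements of $\supp\mu$, and it has \textit{finite first moment} if $\sum_g|g|\mu(g)<\infty$. The associated random walk is $\omega_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$.

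Suppose that $\mu$ has finite first moment, and hence finite Shannon entropy. By the sub-additive ergodic theorem \cite{Der,KV}, there are finite constants $l$ and $h$, the \textit{drift} and the \textit{entropy}, such that almost surely
\begin{equation}\label{limits}
\frac{|\omega_n|}{n}\longrightarrow l,\qquad \frac{-\log\mu^{*n}(\omega_n)}{n}\longrightarrow h.
\end{equation}
If $G$ is non-amenable and $\mu$ is admissible, then $l>0$, see \cite{Gui,KV}.

A relatively hyperbolic group has a Floyd boundary $\partial_{\mathcal F}G$, with the Floyd metric $\delta_\lambda$, and a Bowditch boundary $\partial_{\mathcal B}G$, with the shortcut metric $\bar\delta_\lambda$. The definitions are recalled in Section~\ref{Prelim}. The \textit{harmonic measures} $\nu_{\mathcal F}$ and $\nu_{\mathcal B}$ are the laws of the limit of $\omega_n$ in these two boundaries. The following is \cite[Theorem~1.1]{DY}.

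\begin{theorem}[Dussaule--Yang]\label{main}
Let $G$ be a non-elementary relatively hyperbolic group with any finite generating set. There is $\lambda_0\in(0,1)$ with the following property. For every admissible $\mu$ with finite first moment and every $\lambda\in[\lambda_0,1)$, the measures $\nu_{\mathcal F}$ and $\nu_{\mathcal B}$ are exact dimensional for $\delta_\lambda$ and $\bar\delta_\lambda$ respectively, and
$$\Hdim_{\delta_\lambda}(\nu_{\mathcal F})=\Hdim_{\bar\delta_\lambda}(\nu_{\mathcal B})=\frac{-1}{\log\lambda}\,\frac hl.$$
\end{theorem}

We treat the two boundaries at once, using only the following features of their metrics.

\begin{definition}\label{defcomp}
Let $\lambda\in(0,1)$. A \textit{$\lambda$-compactification} of $G$ is a compact metric space $(Z,\rho)$ containing $G$ as a dense set of isolated points, with an action of $G$ extending left multiplication, such that
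\begin{align}
\rho(x,y)&\le\lambda^{\min(|x|,|y|)} &&\text{for all adjacent } x,y\in G,\tag{F1}\label{F1}\\
\rho(gx,gy)&\le\lambda^{-|g|}\rho(x,y) &&\text{for all } g\in G \text{ and } x,y\in Z.\tag{F2}\label{F2}
\end{align}
\end{definition}

Theorem~\ref{general} below gives the dimension formula in every $\lambda$-compactification, provided that $l>0$ and that $\supp\mu$ has no common fixed point. Besides Theorem~\ref{main}, it covers all groups with non-trivial Floyd boundary (Remark~\ref{remFloyd}) and the harmonic measure on the end boundary (Corollary~\ref{ends}), which has a separate proof in \cite{DY}. We do not revisit the other results of \cite{DY}, on sublinear tracking and on the dimension and doubling property of the end boundary itself.

\subsection{Comparison with earlier proofs}
In \cite{DY}, the upper bound follows \cite{Kai98,LP07} and uses martingale convergence along the tail $\sigma$-algebra. The lower bound follows \cite{Tan} and has three steps. The walk is first shown to track the transition points of geodesic rays sublinearly, using the relative Cayley graph and results of Maher and Tiozzo \cite{MT} and Tiozzo \cite{Tio}. Next, shadows of transition points are compared with balls, using the work of Potyagailo and Yang \cite{PY}. Finally, disintegration over the boundary gives the estimate on a set of positive measure, and ergodicity of the boundary action extends it almost everywhere. The same measure-theoretic scheme is used in later work of Sakamoto \cite{Sak} on random graphs. We know of no other proof of Theorem~\ref{main}.

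Our proof needs no transition points, shadows, geodesic rays or conditional measures. Tracking and shadows are replaced by the following observation. At a positive proportion of times $k$, the identity and the limit point $\omega_\infty$ are far apart as seen from $\omega_k$. By \eqref{F2}, this remains true if $\omega_\infty$ is replaced by any $y\in G$ close enough to it, and then \eqref{F1} forces $d(\omega_k,y)\le|y|-|\omega_k|+O(1)$. So there are few such $y$ of length close to $|\omega_k|$. The martingale argument, the disintegration and the ergodicity of the boundary action are all replaced by Lemma~\ref{cover}, which is applied twice with the roles of $\omega_n$ and $\omega_\infty$ exchanged.

Several ingredients come from earlier work, although we include their proofs. Lemmas~\ref{karlsson} and~\ref{conv} are quantitative forms of results of Karlsson \cite{KarB,KarF}. The use of the shift on bilateral paths goes back to Kaimanovich, see \cite{Kai00}, and also underlies \cite{Tio,DY}. Return times are used for a related purpose by Reyes and Wang \cite{RW}, for Patterson--Sullivan measures. Bounding a mass by $e^{-(h-\epsilon)n}$ times the size of a word ball of radius $O(\epsilon n)$ is taken from \cite{Tan,DY}. Lemma~\ref{cover} is a variant of standard covering arguments for local dimensions; compare \cite[Lemma~2.3]{KRS} and \cite[Proposition~3.1]{KLS}.

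\subsection*{Overview and organisation of the paper}
Section~\ref{Prelim} checks \eqref{F1} and \eqref{F2} for the two metrics and proves the covering lemma. Section~\ref{Proof} contains the proof of Theorem~\ref{main}, and Section~\ref{Ends} deals with ends. Apart from textbook measure theory and ergodic theory, the proof of Theorem~\ref{main} quotes only the limits \eqref{limits}, the non-amenability of $G$ with its consequence $l>0$, and the existence of the shortcut metric (Theorem~\ref{shortcut}). The last of these is needed to state the theorem, and all of them are also used in \cite{DY}.

\section{Preliminaries}\label{Prelim}

\subsection{Relatively hyperbolic groups}\label{RH}
The group $G$ is \textit{relatively hyperbolic} if it has a minimal geometrically finite convergence action on a compact metrizable space $\partial_{\mathcal B}G$, its \textit{Bowditch boundary} \cite{Bow}. It is \textit{non-elementary} if this space has more than two points. We need two consequences of non-elementarity. By minimality, no point of $\partial_{\mathcal B}G$ is fixed by $G$. Also, $G$ contains a free group of rank two \cite{Tuk}, so it is non-amenable.

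\subsection{The Floyd metric and the shortcut metric}\label{Floyd}
Fix $\lambda\in(0,1)$ and give each edge $\{x,y\}$ of $\Gamma$ the length $\lambda^{\min(|x|,|y|)}$. The resulting path metric on $G$ is the \textit{Floyd metric} $\delta_\lambda$, and its completion is the compact space $G\cup\partial_{\mathcal F}G$ introduced in \cite{Flo}. Property \eqref{F1} is immediate. Since $|gx|\ge|x|-|g|$, translation by $g$ multiplies the length of each edge by at most $\lambda^{-|g|}$, which gives \eqref{F2}. So $(G\cup\partial_{\mathcal F}G,\delta_\lambda)$ is a $\lambda$-compactification.

The constant $\lambda_0$ and the \textit{shortcut metric} $\bar\delta_\lambda$ are defined by the following result of Gerasimov \cite{Ger} and Gerasimov--Potyagailo \cite[Corollary~2.8 and Section~3.1]{GP}; see also \cite[Section~2.2]{PY}.

\begin{theorem}\label{shortcut}
Let $G$ be non-elementary relatively hyperbolic. There is $\lambda_0\in(0,1)$ such that for all $\lambda\in[\lambda_0,1)$ there is a continuous equivariant map $\phi:G\cup\partial_{\mathcal F}G\to G\cup\partial_{\mathcal B}G$ which is the identity on $G$ and maps $\partial_{\mathcal F}G$ onto $\partial_{\mathcal B}G$. The largest pseudo-metric $\bar\delta_\lambda$ on $G\cup\partial_{\mathcal B}G$ for which $\phi$ is $1$-Lipschitz is a metric, and it induces the topology of the Bowditch compactification.
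\end{theorem}

The metric $\bar\delta_\lambda$ inherits \eqref{F1} from $\delta_\lambda$. For $g\in G$, equivariance and \eqref{F2} for $\delta_\lambda$ show that $\phi$ is also $1$-Lipschitz for the pseudo-metric $(x,y)\mapsto\lambda^{|g|}\bar\delta_\lambda(gx,gy)$. By maximality this pseudo-metric is at most $\bar\delta_\lambda$, which is \eqref{F2}. So $(G\cup\partial_{\mathcal B}G,\bar\delta_\lambda)$ is a $\lambda$-compactification too.

We will use \eqref{F1} through the next lemma. For $x,y\in G$, set $(x\,|\,y)=\frac12\big(|x|+|y|-d(x,y)\big)$.

\begin{lem}[Karlsson]\label{karlsson}
Let $(Z,\rho)$ be a $\lambda$-compactification and let $K=\frac{2}{\lambda(1-\lambda)}$. Then $\rho(x,y)\le K\lambda^{(x|y)}$ for all $x,y\in G$.
\end{lem}

\begin{proof}
Let $x=x_0,\dots,x_m=y$ be a geodesic in $\Gamma$ and let $t=|x|-(x\,|\,y)$. Then
$$|x_i|\ge\max\big(|x|-i,\ |y|-m+i\big)=(x\,|\,y)+|i-t|.$$
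By \eqref{F1}, $\rho(x,y)\le\sum_{i<m}\lambda^{|x_i|-1}\le\lambda^{(x|y)-1}\sum_{i\in\mathbb Z}\lambda^{|i-t|}\le K\lambda^{(x|y)}$.
\end{proof}

\subsection{Hausdorff dimension of measures}\label{Dim}
Let $\nu$ be a Borel probability measure on a compact metric space $(Z,\rho)$. Balls $B(x,r)$ are open, so $x\mapsto\nu(B(x,r))$ is lower semi-continuous and hence Borel. We denote by $\Hdim_\rho(\nu)$ the infimum of the Hausdorff dimensions of the sets of full measure. The measure $\nu$ is \textit{exact dimensional} if there is a constant $D$ such that
\begin{equation}\label{localdim}
\lim_{r\to0}\frac{\log\nu(B(x,r))}{\log r}=D\quad\text{for $\nu$-almost every }x.
\end{equation}
By monotonicity of $\nu(B(x,r))$ in $r$, the upper and lower limits of this ratio can be computed along any geometric sequence of radii tending to $0$.

It is classical that \eqref{localdim} implies $\Hdim_\rho(\nu)=D$, see \cite{You}, and the argument needs no further assumption on $Z$. Indeed, for $\eta>0$ the sets
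$$Z_m=\{x: r^{D+\eta}\le\nu(B(x,r))\le r^{D-\eta}\text{ for all }r<1/m\}$$
increase to a set of full measure. For $r<1/m$, a $2r$-separated subset of $Z_m$ has at most $r^{-D-\eta}$ points, so $\bigcup_mZ_m$ has dimension at most $D+\eta$. By the mass distribution principle, a subset of $Z_m$ of positive measure has dimension at least $D-\eta$.

The next lemma compares the laws of two nearby random points.

\begin{lem}[Covering lemma]\label{cover}
Let $X_n,Y_n$ be random points of $Z$, let $r_n>0$, and let $E_n$ be an event on which $\rho(X_n,Y_n)<r_n$. Assume that almost surely $E_n$ occurs for all large $n$. Define measures on $Z$ by
$$\alpha_n(A)=\PP(X_n\in A),\qquad\beta_n(A)=\PP(E_n\cap\{Y_n\in A\}).$$
Then almost surely, for all large $n$,
$$\alpha_n(B(X_n,r_n))\le n^2\beta_n(B(X_n,3r_n)).$$
\end{lem}

\begin{proof}
Consider the Borel set $W=\{x:\alpha_n(B(x,r_n))>n^2\beta_n(B(x,3r_n))\}$. Let $F\subset W$ be a maximal set of points at pairwise distance at least $2r_n$. It is finite, by compactness. The balls $B(x,r_n)$, $x\in F$, are disjoint, and the balls $B(x,2r_n)$ cover $W$. If $E_n$ occurs and $X_n\in W$, then $Y_n\in B(x,3r_n)$ for some $x\in F$. Therefore
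$$\PP(E_n\cap\{X_n\in W\})\le\sum_{x\in F}\beta_n(B(x,3r_n))\le\frac1{n^2}\sum_{x\in F}\alpha_n(B(x,r_n))\le\frac1{n^2}.$$
The result follows from the Borel--Cantelli lemma.
\end{proof}

\section{Harmonic measures on the Floyd and Bowditch boundaries}\label{Proof}

We prove the following statement, and deduce Theorem~\ref{main} at the end of the section.

\begin{theorem}\label{general}
Let $(Z,\rho)$ be a $\lambda$-compactification of a finitely generated group $G$. Let $\mu$ be a probability measure on $G$ with finite first moment and drift $l>0$, and assume that the elements of $\supp\mu$ have no common fixed point in $Z$. Then $\omega_n$ converges almost surely to a point $\omega_\infty\in Z\setminus G$. The law $\nu$ of $\omega_\infty$ is exact dimensional, and
$$\Hdim_\rho(\nu)=\frac{-1}{\log\lambda}\,\frac hl.$$
\end{theorem}

\subsection{Counting group elements near the limit point}
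The first lemma does not use the assumption on fixed points.

\begin{lem}\label{conv}
Almost surely, $\omega_n$ converges to a point $\omega_\infty\in Z\setminus G$, and for every $a\in(0,l)$ we have $\rho(\omega_n,\omega_\infty)<\lambda^{an}$ for all large $n$.
\end{lem}

\begin{proof}
By the law of large numbers, $d(\omega_n,\omega_{n+1})=|s_{n+1}|=o(n)$ almost surely. Hence $(\omega_n\,|\,\omega_{n+1})=nl+o(n)$ by \eqref{limits}. For $a<a'<l$, Lemma~\ref{karlsson} gives $\rho(\omega_n,\omega_{n+1})\le\lambda^{a'n}$ for all large $n$. Summing the geometric series proves convergence at the stated rate. The limit is not in $G$, because $|\omega_n|\to\infty$ and the points of $G$ are isolated.
\end{proof}

\begin{lem}\label{times}
There is $c>0$ such that the following holds almost surely. For all $0<a<b$ and all large $n$, there is an integer $k\in[an,bn]$ with
$$\rho(\omega_k^{-1},\omega_k^{-1}\omega_\infty)\ge2c.$$
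\end{lem}

\begin{proof}
Take the increments $\mathbf s=(s_n)_{n\in\mathbb Z}$ in $(G^{\mathbb Z},\mu^{\otimes\mathbb Z})$, where the shift $T$, given by $s_n\circ T=s_{n+1}$, is measure preserving and ergodic. Define $\omega_n$ for all $n\in\mathbb Z$ by $\omega_0=1$ and $\omega_n=\omega_{n-1}s_n$. Then $\omega_n\circ T^k=\omega_k^{-1}\omega_{n+k}$, so
\begin{equation}\label{shift}
\omega_{-k}\circ T^k=\omega_k^{-1},\qquad\omega_\infty\circ T^k=\omega_k^{-1}\omega_\infty.
\end{equation}
The sequence $(\omega_{-n})_{n\ge0}$ is a random walk with increments $s_0^{-1},s_{-1}^{-1},\dots$, and its drift is $l$ by \eqref{shift}. By Lemma~\ref{conv} it converges to a point $\omega_{-\infty}$, which is independent of $\omega_\infty$.

If these two independent points were almost surely equal, they would be almost surely equal to a constant $z$. Then \eqref{shift} with $k=1$ would give $s_1z=z$ almost surely, which is excluded. So $\omega_{-\infty}\ne\omega_\infty$ with positive probability, and there are $c>0$ and $N$ such that the event
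$$U=\{\rho(\omega_{-j},\omega_\infty)\ge2c\text{ for all }j\ge N\}$$
has positive probability. By Birkhoff's theorem, the number of $k\in[an,bn]$ with $T^k\mathbf s\in U$ is almost surely $(b-a)\PP(U)n+o(n)$. For large $n$ there is thus such a $k$, and $k\ge N$. Taking $j=k$ and using \eqref{shift} gives the result.
\end{proof}

From now on, fix $\epsilon\in(0,1/4)$ and set
$$r_n=\lambda^{(1-\epsilon)nl},\qquad q=1+\sharp S.$$
By Lemma~\ref{conv}, almost surely $\rho(\omega_n,\omega_\infty)<r_n$ for all large $n$. A word ball of radius $t$ has at most $q^t$ elements.

\begin{prop}\label{count}
Almost surely, for all large $n$,
$$\sharp\big\{y\in G\cap B(\omega_\infty,3r_n):|y|\le(1+\epsilon)nl\big\}\le q^{6\epsilon nl}.$$
\end{prop}

\begin{proof}
Choose $k\in[(1-3\epsilon)n,(1-2\epsilon)n]$ as in Lemma~\ref{times} and put $g=\omega_k$. Since $|g|=kl+o(n)$, for large $n$ we have
$$|g|\ge(1-4\epsilon)nl\qquad\text{and}\qquad3r_n\lambda^{-|g|}\le c.$$
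Let $y$ be an element of the set to be counted. By \eqref{F2}, $\rho(g^{-1}y,g^{-1}\omega_\infty)\le c$, while $\rho(g^{-1},g^{-1}\omega_\infty)\ge2c$ by the choice of $k$. Hence $\rho(g^{-1},g^{-1}y)\ge c$. By Lemma~\ref{karlsson},
$$|g|+d(g,y)-|y|=2\,(g^{-1}\,|\,g^{-1}y)\le R,\qquad\text{where }R=\frac{2\log(c/K)}{\log\lambda}.$$
It follows that $d(g,y)\le5\epsilon nl+R$. So for large $n$, all such $y$ lie in the word ball of radius $6\epsilon nl$ around $g$.
\end{proof}

\subsection{Upper bound for the dimension}

\begin{prop}\label{upper}
Almost surely,
$$\limsup_{r\to0}\frac{\log\nu(B(\omega_\infty,r))}{\log r}\le\frac{-1}{\log\lambda}\,\frac{h}{(1-\epsilon)l}.$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{cover} with $X_n=\omega_n$, $Y_n=\omega_\infty$ and $E_n=\{\rho(\omega_n,\omega_\infty)<r_n\}$. Here $\alpha_n=\mu^{*n}$ and $\beta_n\le\nu$. So almost surely, for all large $n$,
$$\mu^{*n}(\omega_n)\le n^2\nu(B(\omega_n,3r_n))\le n^2\nu(B(\omega_\infty,4r_n)).$$
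The left-hand side is $e^{-hn+o(n)}$ by \eqref{limits}. Take logarithms and divide by the negative number $\log(4r_n)=(1-\epsilon)nl\log\lambda+\log4$.
\end{proof}

\subsection{Lower bound for the dimension}

\begin{prop}\label{lower}
Almost surely,
$$\liminf_{r\to0}\frac{\log\nu(B(\omega_\infty,r))}{\log r}\ge\frac{-1}{\log\lambda}\,\frac{h-\epsilon-6\epsilon l\log q}{(1-\epsilon)l}.$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{cover} with $X_n=\omega_\infty$, $Y_n=\omega_n$ and
$$E_n=\big\{\rho(\omega_n,\omega_\infty)<r_n,\ \ |\omega_n|\le(1+\epsilon)nl,\ \ \mu^{*n}(\omega_n)\le e^{-(h-\epsilon)n}\big\}.$$
By \eqref{limits} and Lemma~\ref{conv}, almost surely $E_n$ occurs for all large $n$. This time $\alpha_n=\nu$. The measure $\beta_n$ is carried by $\{y\in G:|y|\le(1+\epsilon)nl\}$. Its atoms have mass at most $e^{-(h-\epsilon)n}$, because $\beta_n(y)\le\mu^{*n}(y)$, and $\beta_n(y)=0$ whenever $\mu^{*n}(y)$ exceeds this bound. By Proposition~\ref{count}, almost surely, for all large $n$,
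$$\nu(B(\omega_\infty,r_n))\le n^2\beta_n(B(\omega_\infty,3r_n))\le n^2\,q^{6\epsilon nl}\,e^{-(h-\epsilon)n}.$$
Take logarithms and divide by $\log r_n=(1-\epsilon)nl\log\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Convergence is Lemma~\ref{conv}. Let $\epsilon$ tend to $0$ along a sequence in Propositions~\ref{upper} and~\ref{lower}. Since $\omega_\infty$ has law $\nu$, we obtain \eqref{localdim} with $D=\frac{-1}{\log\lambda}\frac hl$, and then $\Hdim_\rho(\nu)=D$ by Section~\ref{Dim}. As $\nu(G)=0$, it makes no difference whether balls are taken in $Z$ or in $Z\setminus G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda_0$ be given by Theorem~\ref{shortcut} and let $\lambda\in[\lambda_0,1)$. By Section~\ref{Floyd}, the Floyd and Bowditch compactifications are $\lambda$-compactifications. Since $G$ is non-amenable and $\mu$ is admissible, $l>0$. A common fixed point of $\supp\mu$ would be fixed by $G$. There is no such point in $G$, none in $\partial_{\mathcal B}G$ by Section~\ref{RH}, and hence none in $\partial_{\mathcal F}G$, as $\phi$ is equivariant. So Theorem~\ref{general} applies to both compactifications.
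\end{proof}

\begin{remark}\label{remFloyd}
The conclusion for $\nu_{\mathcal F}$ holds for any finitely generated $G$ and any $\lambda\in(0,1)$ for which $\partial_{\mathcal F}G$ has more than two points. Indeed, $G$ then acts on $\partial_{\mathcal F}G$ as a non-elementary convergence group, so it is non-amenable and fixes no point \cite{KarF,Tuk}.

Some condition on $\lambda$ is necessary. If $G$ is the fundamental group of a closed hyperbolic surface, the circle of radius $t$ around a base point of $\mathbb H^2$ is followed by a loop in $\Gamma$ with $O(e^t)$ edges, at distance at least $t/C-C$ from $1$, for some constant $C$. For $\lambda<e^{-C}$ the Floyd lengths of these loops tend to $0$, and $\partial_{\mathcal F}G$ is a single point. Thus \cite[Theorem~3.1]{DY}, where the Floyd formula is written for all $\lambda\in(0,1)$, should be read with the standing convention $\lambda\ge\lambda_0$ of that paper.
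\end{remark}

\section{Groups with infinitely many ends}\label{Ends}

Let $\partial_{\mathcal E}G$ be the space of ends of $\Gamma$. For $n\ge0$, let $\Gamma_n$ be the subgraph spanned by the vertices $x$ with $|x|>n$. Each end belongs to exactly one component of $\Gamma_n$. For distinct $x,y\in G\cup\partial_{\mathcal E}G$, set $\rho_\lambda(x,y)=\lambda^n$, where $n$ is the least integer such that no component of $\Gamma_n$ contains both $x$ and $y$. This ultrametric induces the topology of the end compactification, and its restriction to $\partial_{\mathcal E}G$ is the \textit{visual metric} of \cite{DY}. We recover the part of \cite[Theorem~1.3]{DY} that concerns the harmonic measure $\nu_{\mathcal E}$ on $\partial_{\mathcal E}G$.

\begin{cor}\label{ends}
Let $G$ have infinitely many ends and let $\mu$ be admissible with finite first moment. For every $\lambda\in(0,1)$, the measure $\nu_{\mathcal E}$ is exact dimensional and
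$$\Hdim_{\rho_\lambda}(\nu_{\mathcal E})=\frac{-1}{\log\lambda}\,\frac hl.$$
\end{cor}

\begin{proof}
Adjacent vertices $x,y$ lie in one component of $\Gamma_n$ whenever $n<\min(|x|,|y|)$, which gives \eqref{F1}. Translation by $g$ maps each component of $\Gamma_{n+|g|}$ into a component of $\Gamma_n$, which gives \eqref{F2}. A finitely generated group with infinitely many ends is non-amenable and fixes no end, see \cite{Woe}. So Theorem~\ref{general} applies.
\end{proof}

\end{document}
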